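# Kac–Moody–Virasoro Symmetry and Integrability of KP Type Equations of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the semilinear equations $u_{tx}+\varepsilon u_{yy}+\partial_x^nu+\dots=0$ of any order $n\ge3$, with arbitrary smooth lower order terms, whose point symmetry algebra has a Kac–Moody–Virasoro structure. The list consists of three forms of the KP equation, one family in every order, and one more family of order six. A linear Painlevé condition selects from this list exactly the KP, modified KP, BKP and CKP equations. We also correct the published statement that a generalized KP equation with Virasoro symmetry is equivalent to the KP equation: it misses a one-parameter family.

## 1 Introduction

The Lie point symmetries of the Kadomtsev–Petviashvili (KP) equation form an algebra of Kac–Moody–Virasoro (KMV) type [3]. One arbitrary function generates reparametrizations of time, and two more generate time-dependent translations in space. Many integrable equations in 2+1 dimensions share this structure, and it has been proposed as an indicator of integrability [4]. It is not a necessary condition [5], and the relation between the two properties remains poorly understood [6]. Güngör [1] asked what must be added to KMV symmetry to ensure integrability.

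Earlier classifications are of two kinds. Some fix the nonlinearity and the order, and let the coefficients vary [1, 2, 7, 8]. Others fix the symmetry algebra to be that of the KP equation, and construct invariant equations [9, 10]. Here the nonlinearity, the order and the realization of the algebra are all left free.

First we consider the equations
$$u_{tx}+\varepsilon u_{yy}+G=0,\qquad G=u_n+c\,v_m+F,\tag{1}$$
where
$$n\ge3,\qquad m=n/2,\qquad \varepsilon=\pm1,\qquad u_j=\partial_x^ju,\qquad v_j=\partial_x^ju_y .$$
The constant $c$ is zero for odd $n$. The term $F$ is an arbitrary function of $t,x,y$, of the $u_j$ with $j<n$, and of the $v_j$ with $j<m$. It is assumed smooth for $(t,x,y)$ in an open set and for all real values of its other arguments. Theorem 1 lists the equations (1) with KMV symmetry. Theorem 2 determines which of them satisfy a Painlevé condition, and so answers Güngör's question for this class.

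Second, we return to the generalized KP (GKP) equation of [1, 2],
$$(u_t+p\,uu_x+q\,u_{xxx})_x+\sigma u_{yy}+au_y+bu_{xy}+\tilde c\,u_{xx}+eu_x+fu+h=0.\tag{2}$$
Here $p,q$ depend on $t$, the other coefficients depend on $(t,y)$, and $pq\sigma\neq0$. After a point transformation, (2) is a special case of (1) with $n=4$. Theorem 3 of [1] and of [2] states that (2) admits a Virasoro algebra only if it is equivalent to the KP equation. Our Theorem 3 supplies the missing cases.

## 2 KMV algebras and KP type equations

By a Virasoro algebra we mean the span of elements $L_k$, $k\in\mathbb Z$, with $[L_j,L_k]=(j-k)L_{j+k}$, or its central extension. In a KMV symmetry algebra it acts on an ideal of symmetries that preserve $t$ and include time-dependent translations of $x$ and $y$. All equivalences below are local.

### 2.1 The symmetry algebra

The allowed transformations
$$\tilde t=T(t),\quad \tilde x=\dot T^{\frac1{n-1}}x+X(t,y),\quad \tilde y=\dot T^{\frac m{n-1}}y+Y(t),\quad \tilde u=U^1(t,y)u+U^0(t,x,y),$$
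with $\dot T>0$ and $U^1\neq0$, preserve the class (1).

We write $\Box=\partial_t\partial_x+\varepsilon\partial_y^2$ and introduce the following operators on functions of the $u_j,v_j$:
$$\mathcal S=\sum(u_j\partial_{u_j}+v_j\partial_{v_j})-1,\qquad \mathcal W=\sum\big(ju_j\partial_{u_j}+(j+m)v_j\partial_{v_j}\big)-n,$$
$$\mathcal R=\sum u_{j+1}\partial_{v_j},\qquad \mathcal H=\sum u_j\partial_{v_j},\qquad \nabla_\beta=\sum\big((\partial_x^j\beta)\,\partial_{u_j}+(\partial_x^j\beta_y)\,\partial_{v_j}\big).$$

**Lemma 1.** *The Lie point symmetries of (1) are the vector fields*
$$V=\tau(t)\partial_t+\xi\partial_x+\eta\partial_y+\big(\alpha(t,y)u+\beta(t,x,y)\big)\partial_u,\tag{3}$$
*with $\theta=\dot\tau/(n-1)$, $\xi=\theta x+\xi_0(t,y)$ and $\eta=m\theta y+\eta_0(t)$, that satisfy*
$$\begin{aligned}&\big(\tau\partial_t+\xi\partial_x+\eta\partial_y+\alpha\mathcal S-\theta\mathcal W-\xi_y\mathcal R+\alpha_y\mathcal H+\nabla_\beta\big)G\\&\quad=\xi_tu_2+(\eta_t+2\varepsilon\xi_y)v_1+(\dot\theta-\alpha_t+\varepsilon\xi_{yy})u_1-2\varepsilon\alpha_yv_0-\varepsilon\alpha_{yy}u_0-\Box\beta .\end{aligned}\tag{4}$$

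*Proof.* Apply the prolongation [11] of a general field $\tau\partial_t+\xi\partial_x+\eta\partial_y+\varphi\partial_u$ to (1), and eliminate $u_n$.

The coefficients of $\partial_x^{n-1}u_t$ and $v_{n-1}$ are $-nD_x\tau$ and $-nD_x\eta$. So $\tau$ and $\eta$ depend only on $(t,y)$. The coefficient of $u_{ty}$ then gives $\tau_y=0$. The coefficient of $u_t$ is $D_x(\varphi_u-\xi_uu_x)$, so $\xi_u=\varphi_{uu}=\varphi_{ux}=0$. The coefficients of $u_{tx}$ and $u_{yy}$ give $\dot\tau+\xi_x=n\xi_x=2\eta_y$. The remaining terms are (4). ∎

We use only the following two features of a KMV algebra, at a single point $o$ of $(t,x,y)$-space.

- **(V)** The values $\tau,\dot\tau,\ddot\tau,\dddot\tau$ at $o$ fill $\mathbb R^4$ as $V$ runs through the symmetries.
- **(K)** The values $\xi,\eta$ at $o$ fill $\mathbb R^2$ as $V$ runs through the symmetries with $\tau\equiv0$.

Condition (K) expresses the presence of the Kac–Moody part. Condition (V) holds on a nonempty open set whenever there is a Virasoro subalgebra.

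Indeed, the homomorphism $V\mapsto\tau\partial_t$ has solvable kernel, so the $t$-component of $L_0$ is nonzero on some interval. Reparametrize time there so that this component is $1$. The $t$-component of $L_k$ is then $c_ke^{-kt}$, and $c_k\neq0$ because the centerless Virasoro algebra is simple. Combinations of these exponentials have arbitrary jets.

### 2.2 Equations with KMV symmetry

**Theorem 1.** *Equation (1) satisfies (V) and (K) at a point if and only if, near that point, an allowed transformation brings $G$ to one of the forms*
$$u_4+u_0u_2+u_1^2,\tag{KP$_0$}$$
$$u_4+u_1u_2,\tag{KP$_1$}$$
$$u_4+\tfrac12u_2^2,\tag{KP$_2$}$$
$$u_n+c(v_m-\varepsilon u_1u_{m+1})+u_2v_0+(m-2)u_1v_1-\tfrac\varepsilon2(m-1)u_1^2u_2+\sum_{\substack{i+j=m+2\\2\le i\le j}}\kappa_{ij}u_iu_j,\tag{Q$_n$}$$
$$u_6+c(v_3-\varepsilon u_2u_4)+u_2v_1-\tfrac\varepsilon3u_2^3+\kappa u_3^2 .\tag{S}$$
*Here $c,\kappa,\kappa_{ij}$ are arbitrary constants. For odd $n$, $c=0$ and the sum is empty.*

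*The symmetries of these equations are the fields (3) with*
$$\alpha=d\theta,\qquad \xi=\theta x-\tfrac\varepsilon2\dot\theta y^2-\tfrac\varepsilon m\dot\eta_0y+\chi(t),\qquad\Box\beta=0,\tag{5}$$
*where $\tau,\eta_0,\chi$ are arbitrary functions of $t$, and $d,\beta$ are as follows:*

| equation | $d$ | conditions on $\beta$ |
|---|---|---|
| (KP$_j$) | $j-2$ | $\partial_x^j\beta=\xi_t$ |
| (Q$_n$) | $2-m$ | $\beta_x=-\varepsilon\xi_y,\ \ \beta_y=\xi_t$ |
| (S) | $0$ | $\beta_{xx}=-\varepsilon\xi_y,\ \ \beta_{xy}=\xi_t$ |

*Each symmetry algebra is the semidirect sum of the algebra of all vector fields $\tau(t)\partial_t$ and the solvable ideal $\tau=0$.*

*Proof.* Assume (V) and (K) at $o=(0,0,0)$. We first remove the dependence of $G$ on $t,x,y$. Then we determine $G$ from a single symmetry, with $\tau$ proportional to $t^3$.

**Step 1. A scaling symmetry.** We use a Poincaré–Dulac type normalization. Give $t,x,y$ the degrees $n-1,1,m$, and put $D_0=(n-1)t\partial_t+x\partial_x+my\partial_y$. Let $f_\lambda$ denote the part of degree $\lambda$ of the Taylor series of $f$ at $o$.

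The equation $D_0g-\lambda g=f-f_\lambda$ has a smooth solution near $o$, depending on the same variables as $f$. The Taylor terms of degree below $\lambda$ are handled by division. For the remainder $\tilde f$, whose Taylor series starts above degree $\lambda$, take
$$g=\int_0^1s^{-\lambda-1}\tilde f(s^{n-1}t,sx,s^my)\,ds.$$

By (V) and (K) there is a symmetry $D$ with $\tau=\xi=\eta=0$ and $\theta=1$ at $o$. The change of time $\tilde t=t\exp\int_0^t\big(\frac{n-1}{\tau(s)}-\frac1s\big)ds$ makes $\tau=(n-1)t$.

No power of $t$ has degree $m$, and no monomial in $t,y$ has degree $1$. We can therefore solve equations of the above type successively for $Y$, $X$, $\ln U^1$ and $U^0$, and obtain
$$D=D_0+(du+\rho)\partial_u .$$
Here $d=\alpha(o)$, and $\rho(t,x,y)$ is a homogeneous polynomial of degree $d$, possibly zero.

**Step 2. Homogeneous symmetries.** Call a field (3) homogeneous of degree $k$ if $\tau,\xi,\eta,\alpha,\beta$ are homogeneous polynomials of degrees $k+n-1$, $k+1$, $k+m$, $k$, $k+d$. The possible degrees form a discrete set bounded below. We claim that every homogeneous Taylor component of a symmetry is a symmetry.

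Let $V_k$ be the lowest component of a symmetry $V$, and let $\Phi_s$ be the flow of $D$. As $s\to-\infty$,
$$e^{-ks}\Phi_s^*V=V_k+s[\rho\partial_u,V_k]+o(1),$$
with all derivatives. Solutions of (4) form a vector space closed under such limits. Hence first $[\rho\partial_u,V_k]$, and then $V_k$, is a symmetry. Subtracting $V_k$ and repeating proves the claim.

By (V), (K) and a count of degrees, there are now homogeneous symmetries
$$P_t=\partial_t+\beta^1\partial_u,\qquad P_x=\partial_x+\beta^2\partial_u,\qquad P_y=\partial_y+\beta^3\partial_u,$$
and a homogeneous symmetry $Z$ of degree $2n-2$ with
$$\theta=\tfrac12t^2,\qquad\eta=\tfrac m2t^2y,\qquad\xi=\tfrac12t^2x+\tfrac\mu2ty^2,\qquad\mu=\text{const}.$$

**Step 3. Removal of $t,x,y$.** The symmetry $[P_x,[P_t,Z]]$ has degree $n-2$. It has $\tau=\eta=0$ and $\xi=t$, and its $\alpha$ is a constant multiple of $y$. For this field, (4) at $o$ reads
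$$\nabla_\beta G+\alpha_y\mathcal HG=u_2-2\varepsilon\alpha_yv_0+\text{const}.$$
Suppose that $\nabla_\beta G$ is constant at $o$. Setting all $u_j=0$ gives $\alpha_y=0$, and then $u_2$ is constant, which is absurd.

It follows that $G$ is not affine in the $u_j,v_j$. It also follows that $d<2$. Otherwise $\beta$ would have degree $d+n-2\ge n$, so $\nabla_\beta$ at $o$ would involve only $\partial_{u_n}$ and $\partial_{v_m}$, and $\nabla_\beta G$ would be constant.

Since $d<2$, we have $\beta^1=0$. Also $\beta^2,\beta^3$ are constants, which can be nonzero only for $d=1$ and $d=m$ respectively. Subtracting a multiple of $x$ or $y$ from $u$ removes them and preserves the grading. Thus $G$ does not depend on $t,x,y$.

**Step 4. Every symmetry has $\alpha=d\theta$.** Fix a point $(t,x,y)$ and put $\lambda=\alpha-d\theta$. Subtract $\theta$ times equation (4) for $D$ from equation (4) for $V$. We find that $\mathcal AG-\lambda G$ is affine in $z=(u_j,v_j)$. Here $\mathcal A$ is an affine vector field whose linear part $M$ is $\lambda I$ plus a nilpotent matrix.

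If $\lambda\neq0$, take the zero of $\mathcal A$ as origin. The Hessian of $G$ then satisfies
$$G''(z)=e^{-\lambda s}(e^{sM})^{\mathsf T}G''(e^{sM}z)\,e^{sM}.$$
The right side tends to $0$ as $\lambda s\to-\infty$. So $G$ is affine, contrary to Step 3.

With $\mathcal E=d\mathcal S-\mathcal W$, equation (4) therefore becomes
$$\theta\mathcal EG-\xi_y\mathcal RG+\nabla_\beta G=\xi_tu_2+(\eta_t+2\varepsilon\xi_y)v_1+\big((1-d)\dot\theta+\varepsilon\xi_{yy}\big)u_1-\Box\beta .\tag{6}$$

Give $u_j$ the weight $j-d$ and $v_j$ the weight $j+m-d$. For $D$, equation (6) says $\mathcal EG+\nabla_\rho G=0$. If $d<1$, then $\rho$ is a constant, which vanishes unless $d=0$. Since $G$ is smooth at $z=0$, we obtain:

**(H)** *If $d<1$ and $G$ depends only on variables of positive weight, then $G$ is a homogeneous polynomial of weight $n-d$.*

**Step 5. The equations given by $Z$.** Write the function $\beta$ of $Z$ as $\beta_0(x,y)+t\beta_1(x,y)+O(t^2)$. The polynomial $\beta_1$ has degree $N=d+n-1<n+1$. The coefficients of $t^0$ and $t^1$ in (6) are
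$$\nabla_{\beta_0}G=\tfrac\mu2y^2u_2-\beta_{1x}-\varepsilon\beta_{0yy},\tag{7}$$
$$\nabla_{\beta_1}G-\mu y\mathcal RG=xu_2+(m+2\varepsilon\mu)yv_1+(1-d+\varepsilon\mu)u_1+k_0.\tag{8}$$
The term $k_0$ is a polynomial in $x,y$ of degree $d-1$. So it is a constant, and it vanishes unless $d=1$.

Differentiating (8) in $x$ and $y$ gives
$$\nabla_{\beta_{1x}}G=u_2,\qquad\nabla_{\beta_{1xx}}G=\nabla_{\beta_{1xy}}G=0.\tag{9}$$
The set of polynomials $\gamma$ with $\nabla_\gamma G=0$ is closed under $\partial_x$ and $\partial_y$. Applying $\nabla_\gamma$ to the first equation in (9) shows that every such $\gamma$ has $\gamma_{xx}=0$. Hence $\beta_{1x}\neq0$ and $\beta_{1xxxx}=\beta_{1xxxy}=0$.

By its degree, $\beta_1$ has the form
$$\beta_1=A\frac{x^N}{N!}+B\frac{x^ky}{k!}+C\frac{y^2}2,\qquad k=N-m.$$
A term is absent unless its exponents are nonnegative integers, and $C=0$ unless $N=n$. So either $A\neq0$ and $N\in\{1,2,3\}$, or $A=0$, $B\neq0$ and $k\in\{1,2\}$.

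The coefficients of $1$, $x$ and $y$ in (8) are
$$AG_{u_N}+BG_{v_k}=(1-d+\varepsilon\mu)u_1+k_0,\tag{10}$$
$$AG_{u_{N-1}}+BG_{v_{k-1}}=u_2,\tag{11}$$
$$BG_{u_k}+CG_{v_0}-\mu\mathcal RG=(m+2\varepsilon\mu)v_1,\tag{12}$$
where terms with a meaningless index are omitted. By rescaling $u$ we take $A=1$ in Cases 1–3 and $B=1$ in Cases 4–5.

**Step 6. The five cases.**

*Case 1: $A=1$, $N=1$, $d=2-n$.* Here $B=C=0$. By (10) and (11), $G_{u_0}=u_2$ and $G_{u_1}=2\kappa u_1$, where $2\kappa=n-1+\varepsilon\mu$. The remaining variables have weight greater than half the weight $2n-2$ of $G$. So (H) gives
$$G=u_n+cv_m+u_0u_2+\kappa u_1^2.$$
Equation (12) gives $\varepsilon\mu=-m/2$ and $c=0$. The coefficient of $u_2$ in (7) gives $\beta_0=\mu y^2/2$, and its constant term then gives $\varepsilon\mu=-1$. Thus $n=4$ and $\kappa=1$, which is (KP$_0$).

*Case 2: $A=1$, $N=2$, $d=3-n$.* By (9) and (11), $G_{u_0}=0$ and $G_{u_1}=u_2$. By (H),
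$$G=u_n+cv_m+u_1u_2+\kappa v_0^2,$$
where $\kappa=0$ unless $n=3$. Equation (12) gives $\varepsilon\mu=-m/2$ and $c=\kappa=0$. Then (10) gives $1=n-2-n/4$. So $n=4$, which is (KP$_1$).

*Case 3: $A=1$, $N=3$, $d=4-n$.* Since $\beta_{1xx}=x$, we have $G_{u_0}=G_{u_1}=0$. So (10) gives $\varepsilon\mu=3-n$.

If $n=3$, then $\mu=B=0$ and $G_{u_2}=u_2$. Differentiating (7) in $u_2$ gives $\beta_{0xx}=0$. But $\beta_0$ has degree $5$, so it is a combination of $x^5$ and $x^2y^2$. Hence $\beta_0=0$, and (7) gives $\beta_{1x}=0$, a contradiction.

If $n\ge4$, then $\mu\neq0$ and $C=0$. The coefficient of $u_1$ in (12) gives $G_{v_0}=0$. By (11) and (H),
$$G=u_n+cv_m+\tfrac12u_2^2.$$
Now (12) gives $c=0$ and $m+2(3-n)=0$. So $n=4$, which is (KP$_2$).

*Case 4: $A=0$, $B=1$, $k=1$, $d=2-m$.* Here $C=0$. By (9)–(11),
$$G_{u_0}=0,\qquad G_{v_0}=u_2,\qquad G_{v_1}=(m-1+\varepsilon\mu)u_1.$$
Differentiating (12) in $v_1$ gives $m-1+\varepsilon\mu=m+2\varepsilon\mu$. So $\mu=-\varepsilon$.

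By (H), $G$ has weight $3m-2$. Every variable present has weight at least $m-1$, and $v_j$ has weight at least $2m$ for $j\ge2$. So these $v_j$ occur only in the term $cv_m$. Therefore
$$\mathcal RG=(m-1)u_1u_2+cu_{m+1},\qquad G_{u_1}=(m-2)v_1-\varepsilon\mathcal RG,\tag{13}$$
the second equation being (12).

What is left of $G$ is a polynomial in the $u_j$ with $j\ge2$. These have weight at least $m$, so that polynomial is at most quadratic. This is (Q$_n$).

*Case 5: $A=0$, $B=1$, $k=2$, $d=3-m$.* Since $\beta_{1xy}=x$ and $\beta_{1xx}=y$, we have $G_{u_0}=G_{u_1}=G_{v_0}=0$. Then (10) gives $\varepsilon\mu=2-m$, and (11) gives $G_{v_1}=u_2$. Differentiating (12) in $v_1$ gives $1=4-m$. So $n=6$, $d=0$ and $\mu=-\varepsilon$.

By (H), $G-u_6-cv_3-u_2v_1$ is a combination of $u_2u_4$, $u_2^3$ and $u_3^2$. Therefore
$$\mathcal RG=u_2^2+cu_4,\qquad G_{u_2}=v_1-\varepsilon\mathcal RG,\tag{14}$$
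the second equation being (12). This is (S).

**Step 7. The converse.** Each listed $G$ is nonaffine and satisfies $\mathcal EG=0$. By Step 4, its symmetries are given by (6). We compare coefficients there.

- For (KP$_j$), the coefficients of $u_2$ and $v_1$ give $\partial_x^j\beta=\xi_t$ and $\eta_t+2\varepsilon\xi_y=0$.
- For (Q$_n$), the coefficient of $v_0$ gives $\beta_{xx}=0$. By (13), those of $u_1u_2$, $u_2$ and $v_1$ then give $\beta_x=-\varepsilon\xi_y$, $\beta_y=\xi_t$ and $\eta_t+m\varepsilon\xi_y=0$.
- For (S), the coefficient of $v_1$ gives $\beta_{xx}=\eta_t+2\varepsilon\xi_y$. By (14), those of $u_2^2$ and $u_2$ then give $\beta_{xx}=-\varepsilon\xi_y$ and $\beta_{xy}=\xi_t$.

In every case $\eta_t+m\varepsilon\xi_y=0$, which is the formula for $\xi$ in (5). All that remains of (6) is $\Box\beta=0$.

The conditions on $\beta$ are compatible because $\Box\xi=0$. For (Q$_n$) they imply $\Box\beta=0$. For the other equations, note that if $\Box\beta_x=0$, then $\Box\beta$ can be removed by adding a function of $(t,y)$ to $\beta$. So $\tau,\eta_0,\chi$ are arbitrary, and (V) and (K) hold.

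Finally, take $\eta_0=\chi=0$ and the following $\beta$:

| equation | $\beta$ |
|---|---|
| (KP$_0$) | $\dot\theta x-\frac\varepsilon2\ddot\theta y^2$ |
| (KP$_1$) | $\frac12\dot\theta x^2-\frac\varepsilon2\ddot\theta xy^2+\frac1{24}\dddot\theta y^4$ |
| (KP$_2$) | $\frac16\dot\theta x^3-\frac\varepsilon4\ddot\theta x^2y^2+\frac1{24}\dddot\theta xy^4-\frac\varepsilon{720}\theta^{(4)}y^6$ |
| (Q$_n$) | $\dot\theta xy-\frac\varepsilon6\ddot\theta y^3$ |
| (S) | $\frac12\dot\theta x^2y-\frac\varepsilon6\ddot\theta xy^3+\frac1{120}\dddot\theta y^5$ |

These are exactly the symmetries with $\eta_0=\chi=0$ whose $\beta$ has no monomial in $x,y$ of degree below $d+n-1$ and, for (KP$_j$), is even in $y$. Brackets preserve these properties. So these fields form a subalgebra that projects isomorphically onto $\{\tau\partial_t\}$. ∎

**Remark 1.** The hypotheses are needed.

- For $n\neq4$, the function $G=u_n+u_0u_2+\frac{3n-4}8u_1^2$ satisfies (K) and, by (6), admits exactly the $\tau$ of degree at most two. So (V) cannot be weakened to second derivatives.
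- Adding $|u_{xx}|^{3/2}$ to the KP equation preserves its symmetries, so some regularity of $F$ is required.
- Theorem 3 below shows that (K) cannot be dropped.

**Remark 2.** Equations (KP$_0$), (KP$_1$) and (KP$_2$) are the KP equation and its first two potential forms. The second order part of (Q$_n$) is the $r$-th dispersionless modified KP equation of Błaszak [12], whose symmetries were studied in [13, 14]. The $x$-derivative of (S) is equation (Q$_6$) for $u_x$, with $\kappa_{23}=2\kappa-\varepsilon c$.

### 2.3 The integrable cases

Each equation of Theorem 1 has solutions $u=ax^d$, or $u=a\ln x$ if $d=0$. Here $a\in\mathbb C$ is a nonzero root of an algebraic equation. Linearize about such a solution, and seek a formal perturbation
$$e^{\omega t+\ell y}\sum_{k\ge0}U_kx^{d+k}.$$
This gives a recurrence $P(k)U_k+\dots=0$. The roots of the polynomial $P$ are the resonances. We impose the following condition.

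- **(P)** The number $d$ is an integer. For every $a$, the resonances are distinct integers, and for all $\omega,\ell$ the $U_k$ at the nonnegative resonances can be prescribed arbitrarily.

This is the part of the Weiss–Tabor–Carnevale test [15] that is linear in the arbitrary functions, for the singular manifold $x=0$. Negative resonances are allowed, as in [16]. The Diophantine treatment of resonances below is the classical one of Chazy [17] and Cosgrove [18].

**Theorem 2.** *Among the equations of Theorem 1, exactly the following satisfy (P):*

1. *(KP$_0$), (KP$_1$) and (KP$_2$);*
2. *(Q$_4$) with $c=\kappa_{22}=0$;*
3. *(Q$_6$) with $\varepsilon=-1$, $c^2=5$, $\kappa_{23}\in\{c,\,5c/2\}$;*
4. *(S) with $\varepsilon=-1$, $c^2=5$, $\kappa\in\{0,\,3c/4\}$.*

*Proof.* **The KP equations.** Here $a=-12,12,12$, and the resonances are $\{-1,4,5,6\}$, $\{-1,1,4,6\}$ and $\{-1,0,1,6\}$. The recurrence is
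$$P(k)U_k+(d+k-3)\omega U_{k-3}+\varepsilon\ell^2U_{k-4}=0.$$
Its last two terms vanish at every nonnegative resonance, so (P) holds.

**(Q$_n$) with $n$ odd.** A nonzero $a$ exists and $d=2-m$ is a half-integer. So (P) fails.

**(Q$_n$) with $n\ge8$ even.** The equation for $a$ is quadratic with nonzero first and last coefficients, so a nonzero root exists.

Put $s=d+k$. The nonlinear terms contain $x$-derivatives of order at most $m+1\le n-3$. Hence $P$, as a polynomial in $s$, has the same three leading coefficients as $s(s-1)\cdots(s-n+1)$. Its roots therefore have the same mean and variance as $0,\dots,n-1$.

Among sets of $n$ distinct integers, only consecutive ones attain this variance. So (P) would force the roots to be $0,\dots,n-1$. But the translation $\partial_x$ gives the root $s=d-1<0$. Thus (P) fails.

**(Q$_4$).** Write $\kappa=\kappa_{22}$. The equation for $a$ and the recurrence are
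$$\tfrac\varepsilon2a^2+(\kappa-2\varepsilon c)a-6=0,$$
$$P(k)U_k+[c(k-2)(k-3)-a]\ell U_{k-2}+(k-3)\omega U_{k-3}+\varepsilon\ell^2U_{k-4}=0,$$
where
$$P(k)=k(k+1)(k^2-\Sigma k+\Pi),\qquad\Sigma=7+\varepsilon ca,\qquad\Pi=6+\tfrac\varepsilon2a^2 .$$
The two roots satisfy $a_1a_2=-12\varepsilon$. Hence
$$(\Pi_1-6)(\Pi_2-6)=36,\qquad6(\Sigma_1-7)=(6-\Pi_1)(\Sigma_2-7).$$

Assume (P). Then $\Pi_i\neq0$ and $1/\Pi_1+1/\Pi_2=1/6$. So we may take $0<\Pi_1\le12$, with $\Pi_1\neq6$. Let $r<r'$ be the roots of the quadratic factor for $a_1$. Neither is $-1$ or $0$. We exclude all possibilities but one.

- If either root is $2$, then $U_0=1$ gives the obstruction $-a\ell$ at $k=2$.
- If both are negative, then $(r,r')$ is $(-4,-2)$, $(-5,-2)$, $(-6,-2)$ or $(-4,-3)$. Correspondingly $(\Sigma_2,\Pi_2)$ is $(46,24)$, $(28,15)$, $(22,12)$ or $(21,12)$. Integer roots would require $\Sigma_2\le\Pi_2+1$.
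- If $r=1$ and $r'\ge7$, then $\Sigma_2=1$ and $\Pi_2\ge12$. The resonances for $a_2$ are then not real.
- If $r=1$ and $r'=3$ or $4$, then $(U_0,U_1)=(0,1)$ gives the obstruction $-a\ell$ or $\omega$ respectively.
- If $r=1$ and $r'=5$, then $(U_0,U_1)=(1,0)$ gives the obstruction $2a\omega\ell/P(2)$.

Only $(r,r')=(3,4)$ remains. It gives $c=0$, $a^2=12\varepsilon$ and $\kappa=0$. Conversely, in that case $U_1=0$ and $U_2=a\ell U_0/12$ for both roots $a$, and the conditions at $k=3,4$ hold.

**(Q$_6$).** Write $\kappa=\kappa_{23}$. Now
$$\varepsilon a^2+(6\kappa-12\varepsilon c)a-360=0,$$
$$P(k)U_k+(k-6)\big\{[c(k-4)(k-5)-a]\ell U_{k-3}+\omega U_{k-5}\big\}+\varepsilon\ell^2U_{k-6}=0,\tag{15}$$
where $P(k)=(k+1)(k-1)(k-6)R(k)$ and
$$R(k)=k^3-15k^2+\Sigma k-\Pi,\qquad\Sigma=86+\varepsilon ca,\qquad\Pi=120+\tfrac\varepsilon3a^2 .$$

Assume (P). The condition at $k=6$ is $\ell^2U_0=0$. So $0$ is not a resonance, that is, $\Pi\neq0$. From $a_1a_2=-360\varepsilon$ we get
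$$\frac1{\Pi_1}+\frac1{\Pi_2}=\frac1{120},\qquad120(\Sigma_1-86)=(120-\Pi_1)(\Sigma_2-86).$$
We may take $0<\Pi_1\le240$, with $\Pi_1\neq120$. The roots of $R$ for $a_1$ are distinct integers with sum $15$, none equal to $-1,0,1,6$. The possibilities are
$$(2,3,10),\ (3,5,7),\ (2,4,9),\ (3,4,8),\ (2,5,8),\ (-4,-2,21),\ (-5,-2,22).$$

- A resonance at $4$ has the obstruction $2a\ell U_1$.
- The triple $(2,5,8)$ has the obstruction $a\ell U_2$ at $k=5$.
- The last two triples give $\Sigma_2=596$ and $362$. Three real numbers with sum $15$ have $\Sigma_2\le75$.

The first two triples give $(\varepsilon ca,\varepsilon a^2)=(-30,-180)$ and $(-15,-45)$. Hence $\varepsilon c^2=-5$, and $\kappa=c$ or $5c/2$ respectively.

Conversely, in these two cases $a/c\in\{6,12\}$ and $a/c\in\{3,24\}$ respectively. We have $U_0=0$, so the condition at $k=6$ holds. Set $U_r=1$ at one resonance $r$, and set the other free coefficients to zero. By (15), this affects a resonance $r'$ only if $r'-r$ is a sum of 3's and 5's. In each such case the obstruction is a multiple of a single monomial in $\ell,\omega$, so we may put $c\ell=\omega=1$. The following table lists all these conditions with $r'\neq6$. Each of them holds.

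| $a/c$ | roots of $R$ | $(r,r')$ | values from (15) | condition |
|---|---|---|---|---|
| 6 | $2,3,10$ | $(1,10)$ | $U_4=-\frac1{30},\ U_7=-\frac1{14400}$ | $96U_7=U_4/5$ |
| | | $(2,10)$ | $U_5=-\frac1{120},\ U_7=\frac1{2880}$ | $96U_7+4U_5=0$ |
| 12 | $-2,5,12$ | $(1,12)$ | $U_7=-\frac1{14400},\ U_9=\frac1{633600}$ | $264U_9+6U_7=0$ |
| | | $(6,12)$ | $U_9=\frac1{1320}$ | $264U_9=1/5$ |
| 3 | $3,5,7$ | $(1,7)$ | $U_4=\frac1{15}$ | $3U_4=1/5$ |
| 24 | $-7,10,12$ | $(1,10)$ | $U_4=\frac1{330},\ U_7=\frac1{39600}$ | $24U_7=U_4/5$ |
| | | $(1,12)$ | $U_7=\frac1{39600},\ U_9=-\frac1{1267200}$ | $192U_9+6U_7=0$ |
| | | $(6,12)$ | $U_9=\frac1{960}$ | $192U_9=1/5$ |

**(S).** By Remark 2, the linearized operators of (S) and of the corresponding (Q$_6$) satisfy $\partial_x\mathcal L_S=\mathcal L_Q\partial_x$, with the same values of $a$. Thus the resonances of (S) are $-1,0,1$ and the roots of $R$. Moreover $\mathcal L_S1=\varepsilon\ell^2$.

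If $R(0)=0$ or $R(6)=0$, one of the two equations has a double resonance and the other has the obstruction $\varepsilon\ell^2$ at $k=6$. So both fail (P).

Otherwise the two equations have equally many nonnegative resonances. For $\ell\neq0$, the map $\partial_x$ is a bijection between their spaces of power series solutions. The compatibility conditions are polynomial in $\ell$, so (P) holds for (S) exactly when it holds for (Q$_6$). The relation $\kappa_{23}=2\kappa+c$, valid for $\varepsilon=-1$, gives item 4. ∎

Item 2 is the potential modified KP equation. In item 4, the substitutions $u\to3cu$ and $\partial_y\to-c\,\partial_y$ give
$$u_{tx}+u_6+15u_2u_4+15u_2^3+\nu u_3^2-5u_{xxxy}-15u_{xx}u_{xy}-5u_{yy}=0,\qquad\nu\in\{0,\tfrac{45}4\}.$$
These are the BKP and CKP equations, also called the (2+1)-dimensional Sawada–Kotera and Kaup–Kupershmidt equations. Item 3 consists of their $x$-derivatives. The KP, modified KP, BKP and CKP equations all have Lax pairs [19, 20]. We therefore obtain the following.

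**Corollary.** *If an equation (1) has KMV symmetry and its normal form in Theorem 1 satisfies (P), then it is point equivalent to a form of the KP, modified KP, BKP or CKP equation. In particular, it is Lax integrable. For every $n\ge3$ there are also polynomial equations (1) of order $n$ with KMV symmetry that fail the Painlevé test.*

The same four equations occur in the classification of integrable equations of order at most five by deformations of hydrodynamic reductions [21, 22]. That method starts from an integrable dispersionless limit. Here they are obtained, with no bound on the order, from point symmetries and a linear test.

### 2.4 Virasoro symmetries of the GKP equation

We now drop condition (K) and consider equation (2). As in [2], put $\tilde t=\int q\,dt$, $\tilde y=\int|q/\sigma|^{1/2}dy$ and $\tilde u=pu/q$. Then shift $x$ and $u$ by functions of $(t,y)$ to remove $b$ and $\tilde c$. This gives (1) with
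$$G=u_4+u_0u_2+u_1^2+av_0+eu_1+fu_0+h,$$
where $a,e,f,h$ are new functions of $(t,y)$.

**Theorem 3.** *Equation (2) admits a Virasoro symmetry algebra on some open set if and only if, on some open set, it is point equivalent to*
$$(u_t+uu_x+u_{xxx})_x+\varepsilon u_{yy}+\frac{k}{y^3}=0,\qquad k=\text{const}.\tag{16}$$
*For $k\neq0$, equation (16) is nowhere point equivalent to the KP equation.*

*Proof.* Put $\mathcal V=\tau\partial_t+\eta\partial_y$. Equation (4) splits into
$$\alpha=-2\theta,\qquad\beta=\xi_t,\qquad\eta_t+2\varepsilon\xi_y=0,$$
$$\mathcal Va+2\theta a=0,\qquad\mathcal Ve+3\theta e=a\xi_y,\qquad\mathcal Vf+4\theta f=0,$$
$$\mathcal Vh+6\theta h+a\xi_{ty}+e\dot\theta+f\xi_t=0.\tag{17}$$
We work on an open set where (V) holds. The coefficient of $x$ in (17) is $f\dot\theta$, so $f=0$.

Suppose that a nonvanishing function $w(t,y)$ satisfies $\mathcal Vw+j\theta w=0$ for all symmetries, with $j>0$. Choosing $\tau=0$ and $\theta\neq0$ at a given time shows that $w_y\neq0$. Hence $\eta=-(\tau w_t+j\theta w)/w_y$. Since $\eta_y=2\theta$, and the values of $\tau,\theta$ are independent, we get $(w/w_y)_y=-2/j$ and $(w_t/w_y)_y=0$. Therefore
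$$w=\text{const}\cdot|y-y_0(t)|^{-j/2},\qquad\eta=2\theta(y-y_0)+\tau\dot y_0 .\tag{18}$$

If $a\neq0$, apply (18) to $a$. At a given time choose $\tau=\theta=\dot\theta=0$ and $\ddot\theta\neq0$. Then (17) becomes $a\ddot\theta(y-y_0)=0$, a contradiction. So $a=0$.

If $e\neq0$, apply (18) to $e$, and choose $\tau=\theta=0$ and $\dot\theta\neq0$. Then (17) becomes $e\dot\theta=0$, again a contradiction. So $e=0$.

Finally, either $h=0$, or (18) gives $h=k(y-y_0(t))^{-3}$ where $h\neq0$. The KP symmetry that shifts $y$ by $y_0(t)$ yields (16).

Conversely, let $h=k/y^3$ with $k\neq0$. The determining equations show that the symmetries of (16) are exactly the KP symmetries with $\eta_0=0$. These include the whole Virasoro algebra.

The algebra of vector fields on a line has no nonzero solvable ideal (compare [6, Lemma 1]). So every solvable ideal of symmetries of (16) lies in the abelian algebra $\{\chi\partial_x+\dot\chi\partial_u\}$. The KP algebra has the nonabelian solvable ideal $\tau=0$. Hence the two equations are not equivalent. ∎

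**Remark 3.** The shift $u\to u-\varepsilon k/(2y)$ turns (16) into the canonical form of [1, 2], with $a=b=f=0$ and with coefficient $-\varepsilon k/(2y)$ at $u_{xx}$. This contradicts Theorems 1 and 3 of both papers. The case is lost between equations (4.8) and (4.9) of [2], where the possibility $\eta_0=0$, $yc_{yyy}+3c_{yy}=0$ is overlooked.

For $k\neq0$, equation (16) fails the Painlevé test. The source term enters at the resonance $6$, where the compatibility condition of the KP equation holds identically [15].

## 3 Conclusions

For the class (1), KMV symmetry reduces an arbitrary function $F$ to an explicit list of polynomials with finitely many parameters in each order. It does not by itself imply the Painlevé property. Adding the linear condition (P) leaves exactly the KP, modified KP, BKP and CKP equations, all of which are integrable. For the GKP equation (2), Virasoro symmetry alone leads to the family (16), and the Kac–Moody part is needed to single out the KP equation.

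We have not shown that the equations failing (P) are non-integrable in every other sense. Quasilinear equations, and systems such as the generalized Davey–Stewartson system of [1], lie outside the class treated here.
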